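\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{question*}{Question}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Th}{\operatorname{Th}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}

\title[Bounded arity and triviality of forking]{On bounded arity, cylinder intersections and triviality of forking in simple theories}
\author{Claude}
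\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a supersimple theory of $\SU$-rank $2$ which eliminates quantifiers in a relational language of arity $6$ and has non-trivial forking, answering a question of Tong. The example comes from a general theorem. If every definable relation of a theory is a finite union of (not necessarily definable) cylinder intersection sets of a fixed order, then the theory is interpretable in one of bounded arity, which can be taken simple if the original theory is. The same construction characterizes the structures interpretable in finitely homogeneous structures. Together with a theorem of Baldwin, Freitag and Mutchnik, it shows that every simple structure of this kind is supersimple with trivial forking, and that every stable one is $\omega$-stable.
\end{abstract}

\maketitle

\section{Introduction}

A theory is \emph{$k$-ary} if it eliminates quantifiers in a relational language of arity at most $k$. In such a theory the type of a tuple is determined by the types of its $k$-element subtuples. A simple theory is \emph{trivial} if pairwise independent tuples are always independent. Both conditions say that a global property of a tuple can be checked on its small faces, and a series of results derives the second from the first.

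Palac\'in \cite{Pal} proved that a $k$-ary simple theory is $(k-1)$-trivial in the sense of Goode \cite{Goode}, provided that it is stable or has $(k+1)$-complete amalgamation over models. Tong \cite{Tong} then showed that $n$-triviality is equivalent to triviality in every simple theory, so these theories are trivial. For finite languages no further hypothesis is needed. Proving a conjecture of Koponen, who had treated the binary case \cite{Kop}, Baldwin, Freitag and Mutchnik \cite{BFM} showed that a simple theory with quantifier elimination in a finite relational language is supersimple of finite rank and trivial. The remaining case was posed as a question.

\begin{question*}[{Tong \cite[Question 1.9]{Tong}}]
Is every simple theory that eliminates quantifiers in an infinite relational language of bounded arity trivial?
\end{question*}

Our approach has a parallel in the work of Chernikov and Westhead \cite{CW} on Walker's higher arity distality \cite{Wal}. They express determinacy by faces combinatorially: the faces of a product are partitioned so that the resulting \emph{cylinder intersection sets} are homogeneous for a given relation, outside a set of small measure. The partitions in their regularity lemma are found in a Skolemization, and need not be definable in the original theory. We study partitions of this kind with no exceptional set. We show that they can always be made definable in a cover of the theory, and that this can be done without losing simplicity.

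In Section \ref{sec: prelims} we recall the facts we need and define the two combinatorial conditions used in the paper. A theory is \emph{locally $k$-ary} if for each formula there is a finite colouring of the $k$-tuples of a model such that the truth value of the formula at a tuple depends only on the colours of the faces of that tuple. It is \emph{uniformly $k$-ary} if one finite colouring works for all formulas. The colourings are arbitrary functions. In Section \ref{sec: covers} we prove our main theorem.

\begin{theorem*}[Theorem \ref{thm: main}]
Let $k\geq 3$ and let $T_0$ be locally $k$-ary. Then $T_0$ is interpretable in a $(k+3)$-ary theory $T$. If $T_0$ is uniformly $k$-ary, then the language of $T$ is finite. If $T_0$ is simple, then so is $T$, and $T$ is trivial if and only if $T_0$ is.
\end{theorem*}

\noindent Naming a colouring directly can change forking completely. Instead, we replace every element by an infinite fibre, and let every \emph{triple} of new points carry its own generic partial colouring. We require that each partial colouring is correct wherever it is total, and that each finite set is totally coloured by some triple of its own elements. These two requirements give quantifier elimination. They survive the amalgamations in the independence theorem because such an amalgamation has three sides.

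In Section \ref{sec: example} we apply the theorem to Hrushovski's strongly minimal set \cite{Hru} and answer Tong's question negatively.

\begin{theorem*}[Theorem \ref{thm: example}]
There is a countable $6$-ary supersimple theory of $\SU$-rank $2$ which is not trivial.
\end{theorem*}

\noindent For stable theories, Walker \cite{Wal} showed that $(n+1)$-distality is equivalent to $n$-triviality. Chernikov and Westhead \cite[Proposition 4.16]{CW} showed that strong $(n+1)$-distality is equivalent to total $n$-triviality. Neither equivalence extends to supersimple theories (Corollary \ref{cor: distal}). Binary simple theories are trivial, and we do not decide the arities $3$, $4$ and $5$.

In Section \ref{sec: fin hom} we turn to finite languages, where the construction yields positive results.

\begin{theorem*}[Theorems \ref{thm: char} and \ref{thm: simple reducts}]
A countable structure is interpretable in a finitely homogeneous structure if and only if its theory is uniformly $k$-ary for some $k$. If such a structure is simple, then it is supersimple of finite $\SU$-rank and trivial. If it is stable, then it is $\omega$-stable.
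\end{theorem*}

\noindent So the conclusion of Koponen's conjecture holds for all simple reducts of finitely homogeneous structures, even when the ambient structure is not simple. This part uses \cite{BFM}. The answer to Tong's question does not.

Several ingredients have well-known precedents. Our colouring conditions are closely related to Walsberg's trace definability and its local version \cite{Wals}. The axiomatization of $T$ follows the pattern of the generic predicates of Chatzidakis and Pillay \cite{CP}. The use of constraints in which any three points lie in a common relation to secure the independence theorem is familiar from the tetrahedron-free hypergraph and from Conant's work on free amalgamation \cite{Con}. The orientation of Hrushovski's structures used in Section \ref{sec: example} is an idea of Evans \cite{Ev}.

\section{Preliminaries}\label{sec: prelims}

\subsection{Notation}
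Unless stated otherwise, theories are complete and one-sorted and have infinite models. Every formula comes with a specified non-empty tuple of variables. Interpretations may use finitely many parameters. We write $[N]=\{1,\dots,N\}$. For $x\in X^N$ and $\sigma\in[N]^k$ we put $x_\sigma=(x_{\sigma(1)},\dots,x_{\sigma(k)})$; repetitions are allowed. Maps are applied to tuples coordinatewise. When speaking of $k$-ary theories we assume $k\ge2$. A countable structure is \emph{finitely homogeneous} if its language is finite and relational and its theory eliminates quantifiers.

\subsection{Forking and triviality}

\begin{fact}[{Kim--Pillay \cite[Theorem 4.2]{KP}}]\label{fac: KP}
Suppose that an automorphism-invariant ternary relation on small subsets of a monster model of $T$ satisfies symmetry, transitivity, finite character, local character, extension, and the independence theorem over models. Then $T$ is simple, and the relation is forking independence. Conversely, forking independence in a simple theory has all these properties.
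\end{fact}

\begin{defn}[\cite{Goode}]
Let $n\geq1$. A simple theory is \emph{$n$-trivial} if any $n+2$ tuples are independent over a set $D$ whenever every $n+1$ of them are. \emph{Trivial} means $1$-trivial.
\end{defn}

\begin{fact}\label{fac: known}
Let $T$ be simple.
\begin{enumerate}
\item \cite[Theorem 1.6]{Tong} If $T$ is $n$-trivial for some $n$, then it is trivial.
\item \cite{BFM} If $T$ eliminates quantifiers in a finite relational language, then it is supersimple of finite $\SU$-rank and trivial (for triviality see \cite[Section 6]{BFM} and \cite[Theorem 1.8]{Tong}).
\end{enumerate}
\end{fact}

\subsection{Cylinder intersection sets and colourings}\label{sec: colourings}

Let $\chi:A^k\to Q$ with $Q$ finite. The \emph{pattern} of a tuple $a\in A^N$ is
\[
\chi[a]:=(\chi(a_\sigma))_{\sigma\in[N]^k}\in Q^{[N]^k}.
\]
The tuples with a given pattern form an intersection of cylinders, each depending on at most $k$ coordinates. We call these sets the \emph{cells} of $\chi$. For $N=k+1$ they are cylinder intersection sets in the sense of \cite[Section 2.5]{CW}.

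\begin{defn}
Let $M\models T_0$. A finite colouring $\chi$ of $M^k$ \emph{decides} a formula $\varphi(z_1,\dots,z_N)$ if every cell of $\chi$ in $M^N$ is contained in $\varphi(M)$ or disjoint from it.
\begin{enumerate}
\item $T_0$ is \emph{locally $k$-ary} if every formula is decided by some finite colouring of the $k$-tuples of some model.
\item $T_0$ is \emph{uniformly $k$-ary} if some finite colouring of the $k$-tuples of some model decides all formulas.
\end{enumerate}
\end{defn}

\begin{remark}\label{rem: basic}
Both properties pass from $k$ to $k+1$, by ignoring the last coordinate. There are only finitely many cells in each $M^N$. Hence a uniformly $k$-ary theory has, up to equivalence, only finitely many formulas in each finite tuple of variables. In particular, in a countable language it is $\omega$-categorical.
\end{remark}

\begin{lemma}\label{lem: converse}
If a model $M$ of $T_0$ is interpretable in a model $V$ of a $k$-ary theory, then $T_0$ is locally $k$-ary. If the language of $V$ is finite, then $T_0$ is uniformly $k$-ary.
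\end{lemma}

\begin{proof}
Let $e$ be the tuple of parameters of the interpretation, and let $\tau:M\to V^m$ choose a representative for every element. Given $\varphi$, there is a quantifier-free formula $\psi$ with
\[
M\models\varphi(a)\iff V\models\psi(\tau a,e).
\]
Let $\Delta$ be a finite sublanguage containing the symbols of $\psi$. Colour $b\in M^k$ by the quantifier-free $\Delta$-type of $(\tau b,e)$. Each atomic subformula of $\psi(\tau a,e)$ involves at most $k$ entries of $a$, so this colouring decides $\varphi$. If the language is finite, take $\Delta$ to be the whole language.
\end{proof}

It is convenient to treat the local and the uniform case together.

\begin{defn}
A \emph{scheme} $s$ consists of a finite set $Q_s$, a set of formulas $\Phi_s$, and a set $P_{s,\varphi}\subseteq Q_s^{[N]^k}$ for each $\varphi(z_1,\dots,z_N)\in\Phi_s$. An \emph{$s$-colouring} of a subset $A$ of a model $M\models T_0$ is a map $\chi:A^k\to Q_s$ such that
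\[
M\models\varphi(a)\iff \chi[a]\in P_{s,\varphi}
\]
for all $\varphi(z_1,\dots,z_N)\in\Phi_s$ and all $a\in A^N$.
\end{defn}

If $T_0$ is locally $k$-ary, there is a set $\Scal$ of schemes with the following properties.
\begin{enumerate}
\item[(a)] Every formula belongs to $\Phi_s$ for some $s\in\Scal$.
\item[(b)] For every $s\in\Scal$, some model of $T_0$ has an $s$-colouring.
\item[(c)] For every $s\in\Scal$ and $n\geq1$, the formulas $\varphi(z_\rho)$ with $\varphi(z_1,\dots,z_N)\in\Phi_s$ and $\rho\in[n]^N$ fall into finitely many classes modulo $T_0$.
\end{enumerate}
Indeed, take one scheme with $\Phi_s=\{\varphi\}$ for each formula $\varphi$. If $T_0$ is uniformly $k$-ary, we take instead a single scheme with $\Phi_s$ the set of all formulas. Then (c) holds by Remark \ref{rem: basic}.

\begin{lemma}\label{lem: colourings exist}
For $s\in\Scal$, every subset $A$ of every model of $T_0$ has an $s$-colouring.
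\end{lemma}

\begin{proof}
Let $\chi'$ be an $s$-colouring of a model $M'$. Suppose first that $A$ is finite, and enumerate it without repetitions as $a=(a_1,\dots,a_n)$. By (c) and the completeness of $T_0$, some $a'\in (M')^n$ satisfies exactly the same formulas $\varphi(z_\rho)$ as $a$. Then $\chi(a_\sigma):=\chi'(a'_\sigma)$ defines an $s$-colouring of $A$. The general case follows by compactness of $Q_s^{A^k}$.
\end{proof}

\section{Generic covers of bounded arity}\label{sec: covers}

In this section we prove the following.

\begin{theorem}\label{thm: main}
Let $k\geq3$ and let $T_0$ be a locally $k$-ary theory. There is a $(k+3)$-ary theory $T$, with monster model $V$, such that:
\begin{enumerate}
\item there is a surjection $\pi:V\to M$ with infinite fibres onto a monster model of $T_0$, and for every formula $\varphi$ of $T_0$ the set $\{x:M\models\varphi(\pi x)\}$ is $\emptyset$-definable in $V$;
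\item if $T_0$ is uniformly $k$-ary, then the language of $T$ is finite;
\item if $T_0$ is simple, then $T$ is simple, and forking independence in $V$ is given by
\begin{equation}\label{eq: forking}
A\ind_C B\iff A\cap B\subseteq C\ \text{ and }\ \pi A\ind^0_{\pi C}\pi B,
\end{equation}
where $\ind^0$ is forking independence in $T_0$. Moreover, $T$ is trivial if and only if $T_0$ is.
\end{enumerate}
\end{theorem}

Fix $k\geq3$, a locally $k$-ary $\Lcal_0$-theory $T_0$, and a set $\Scal$ of schemes as in Section \ref{sec: colourings}. In the uniform case $\Scal$ has one element.

\subsection{Labelled sets and their amalgamation}

Let $M\models T_0$, let $W$ be a set, and let $\pi:W\to M$ be any map. Consider a function
\[
c:W^3\times W^k\to Q_s\cup\{*\},
\]
where $s\in\Scal$ and $*$ is a new symbol meaning ``undefined''. We think of $c(u;\cdot)$ as a partial colouring carried by the triple $u$. Say that $u$ \emph{reads} a non-empty finite set $X\subseteq W$ if $c(u;v)\neq*$ for all $v\in X^k$. For $x\in W^N$ write $c[u;x]:=(c(u;x_\sigma))_{\sigma\in[N]^k}$.

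\begin{defn}\label{def: labelling}
The function $c$ is an \emph{$s$-labelling} of $(W,\pi)$ if it satisfies the following two conditions.
\begin{enumerate}
\item[(S)] (Soundness.) If $u\in W^3$ reads the set of entries of $x\in W^N$, and $\varphi(z_1,\dots,z_N)\in\Phi_s$, then $M\models\varphi(\pi x)$ if and only if $c[u;x]\in P_{s,\varphi}$.
\item[(C)] (Covering.) Every non-empty finite $X\subseteq W$ is read by some $u\in X^3$.
\end{enumerate}
A \emph{labelled set over $M$} is a pair $(W,\pi)$ with an $s$-labelling $c_s$ for every $s\in\Scal$. An \emph{embedding} of labelled sets over $M$ is an injection that commutes with $\pi$ and preserves all the $c_s$.
\end{defn}

Subsets of labelled sets, and unions of chains of labelled sets, are labelled sets. Conditions (S) and (C) depend on $\pi$ only through the $\Lcal_0$-type of the tuple $(\pi w:w\in W)$.

Let $\Lcal$ be the language with one $(k+3)$-ary relation symbol $E_{s,q}$ for each $s\in\Scal$ and $q\in Q_s$. It is finite in the uniform case. A labelled set is an $\Lcal$-structure, with $E_{s,q}(u;v)$ meaning $c_s(u;v)=q$.

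\begin{lemma}\label{lem: sharp}
For every $\Lcal_0$-formula $\varphi$ there is a quantifier-free $\Lcal$-formula $\varphi^\sharp$ such that $\varphi(\pi x)\leftrightarrow\varphi^\sharp(x)$ holds in every labelled set.
\end{lemma}

\begin{proof}
Choose $s$ with $\varphi(z_1,\dots,z_N)\in\Phi_s$ and put
\[
\varphi^\sharp(x):=\bigvee_{\beta\in[N]^3}\ \bigvee_{p\in P_{s,\varphi}}\ \bigwedge_{\sigma\in[N]^k}E_{s,p(\sigma)}(x_\beta;x_\sigma).
\]
If $\varphi^\sharp(x)$ holds, then some $x_\beta$ reads the entries of $x$ and $c_s[x_\beta;x]\in P_{s,\varphi}$. So $\varphi(\pi x)$ holds by (S). Conversely, suppose $\varphi(\pi x)$ holds. By (C), some $x_\beta$ reads the entries of $x$, and by (S) we have $c_s[x_\beta;x]\in P_{s,\varphi}$.
\end{proof}

The next lemma is the main step. It places no restriction on the type of $\pi(W)$.

\begin{lemma}\label{lem: amalgamation}
Let $\pi:W\to M\models T_0$, let $s\in\Scal$, and let $W_1,W_2,W_3\subseteq W$ be possibly empty subsets. Suppose that $c^j$ is an $s$-labelling of $(W_j,\pi|_{W_j})$ for $j\in[3]$, and that $c^i$ and $c^j$ agree on $W_i\cap W_j$ for all $i,j$. Then some $s$-labelling of $(W,\pi)$ extends $c^1$, $c^2$ and $c^3$.
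\end{lemma}

\begin{proof}
Call a subset of $W$ \emph{old} if it is contained in some $W_j$, and \emph{new} otherwise. A tuple is old or new according to its set of entries. Choosing one element outside each $W_j$, we see that
\begin{equation}\label{eq: three}
\text{every new set has a new subset with at most three elements.}
\end{equation}
By Lemma \ref{lem: colourings exist}, there is an $s$-colouring $\chi$ of $\pi(W)$. Define
\[
c(u;v):=\begin{cases}
c^j(u;v)&\text{if all entries of $u$ and $v$ lie in $W_j$},\\
\chi(\pi v)&\text{if $u$ is new},\\
*&\text{if $u$ is old and $uv$ is new}.
\end{cases}
\]
The three cases are exclusive and exhaustive. The first does not depend on the choice of $j$. So $c$ is well defined and extends each $c^j$.

We check (C). If $X\subseteq W_j$, apply (C) for $c^j$. If $X$ is new, then by \eqref{eq: three} there is a new triple $u\in X^3$. A new triple reads every non-empty finite subset of $W$.

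We check (S). Suppose that $u$ reads the set $X$ of entries of $x$. If $u$ is new, then $c[u;x]=\chi[\pi x]$, and the required equivalence holds because $\chi$ is an $s$-colouring.

Now suppose that $u$ is old. We claim that $ux$ is old. If not, then by \eqref{eq: three} there is a new set $Y$ of at most three entries of $ux$. Since $k\geq3$ and $X\neq\emptyset$, some $v\in X^k$ contains all elements of $Y\cap X$. Then $uv$ is new, so $c(u;v)=*$. This contradicts the assumption that $u$ reads $X$. Hence all entries of $u$ and $x$ lie in a single $W_j$, and (S) for $c^j$ applies.
\end{proof}

\subsection{Quantifier elimination}

We first define a two-sorted theory $T^+$. It has a sort $M$ carrying $\Lcal_0$, a sort $V$ carrying $\Lcal$, and a function symbol $\pi:V\to M$.

Let $S\subseteq\Scal$ be finite and $n\geq0$. An \emph{$S$-diagram on $[n+1]$} is a family $D=(d_s)_{s\in S}$ of functions
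\[
d_s:[n+1]^3\times[n+1]^k\to Q_s\cup\{*\},
\]
each satisfying (C). Consider the statement that every $d_s$ satisfies (S) with respect to the map $i\mapsto z_i$. It is a conjunction of formulas $\varphi(z_\rho)$ and their negations, with $\varphi\in\bigcup_{s\in S}\Phi_s$. By property (c) of $\Scal$, it is equivalent modulo $T_0$ to a single $\Lcal_0$-formula $\theta_D(z_1,\dots,z_{n+1})$.

The axioms of $T^+$ are as follows.
\begin{enumerate}
\item[(T1)] $M\models T_0$.
\item[(T2)] The relations $E_{s,q}$ make $(V,\pi)$ a labelled set over $M$.
\item[(T3)] For all $S$, $n$ and $D$ as above: if $x_1,\dots,x_n\in V$ are distinct and labelled according to $D|_{[n]}$, and $z\in M$ satisfies $\theta_D(\pi x_1,\dots,\pi x_n,z)$, then there is $x_{n+1}\notin\{x_1,\dots,x_n\}$ such that $\pi x_{n+1}=z$ and $x_1,\dots,x_{n+1}$ are labelled according to $D$.
\end{enumerate}
All of these are first-order axiom schemes. The case $S=\emptyset$ of (T3) says that $\pi$ is onto and has infinite fibres.

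\begin{lemma}\label{lem: consistent}
$T^+$ is consistent.
\end{lemma}

\begin{proof}
Fix $M\models T_0$. Let $V$ be a labelled set over $M$, and let $S,D,x_1,\dots,x_n,z$ satisfy the hypothesis of (T3). Put $W=V\sqcup\{y\}$ and $\pi y=z$.

For $s\in S$, the function $d_s$ gives an $s$-labelling of $\{x_1,\dots,x_n,y\}$, since $\theta_D$ holds. It agrees with $c_s$ on $\{x_1,\dots,x_n\}$. Apply Lemma \ref{lem: amalgamation} with $W_1=V$, $W_2=\{x_1,\dots,x_n,y\}$ and $W_3=\emptyset$. For $s\notin S$, apply it with $W_1=V$ and $W_2=W_3=\emptyset$.

This makes $W$ a labelled set extending $V$, in which $y$ witnesses the given instance of (T3). Starting from $V=\emptyset$ and taking unions of chains, we obtain a model of $T^+$.
\end{proof}

\begin{lemma}\label{lem: realize}
Let $(V,M)\models T^+$ be $\kappa$-saturated, with $\kappa$ infinite. Let $W$ be a labelled set over $M$ with $|W|<\kappa$, and let $B\subseteq W$. Then every embedding $g:B\to V$ extends to an embedding $W\to V$.
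\end{lemma}

\begin{proof}
By transfinite induction it suffices to extend $g$ to one more point $w$. The requirements on $g(w)$ form a partial type over $g(B)\cup\{\pi w\}$. A finite part of this type involves a finite set $S\subseteq\Scal$ and finitely many distinct points $b_1,\dots,b_n\in B$. Let $D$ be the $S$-diagram of $(b_1,\dots,b_n,w)$. Since $W$ is a labelled set, $\theta_D(\pi b_1,\dots,\pi b_n,\pi w)$ holds. So (T3) realizes this finite part, and saturation realizes the whole type.
\end{proof}

\begin{prop}\label{prop: QE}
$T^+$ is complete. Every formula whose free variables lie in the sort $V$ is equivalent modulo $T^+$ to a quantifier-free $\Lcal$-formula.
\end{prop}

\begin{proof}
Let $(V,M)$ and $(V',M')$ be $\omega$-saturated models of $T^+$. Consider the finite correspondences $(a,b)\mapsto(a',b')$, with $a,b,a',b'$ tuples from $V,M,V',M'$ respectively, such that:
\begin{itemize}
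\item $a$ and $a'$ have the same quantifier-free $\Lcal$-type;
\item $(\pi a,b)$ and $(\pi a',b')$ have the same $\Lcal_0$-type.
\end{itemize}
They preserve atomic formulas. The empty correspondence is among them, since $T_0$ is complete. We show that they form a back-and-forth system.

An element of $M$ can be added by $\omega$-saturation of $M'$. Suppose $v\in V$ is not an entry of $a$. Choose $z'\in M'$ such that $(\pi a,b,\pi v)$ and $(\pi a',b',z')$ have the same $\Lcal_0$-type. Adjoin to $a'$ an abstract point $w$ with $\pi w=z'$, and copy the labels from $av$ to $a'w$. The result is a labelled set over $M'$. By Lemma \ref{lem: realize}, it embeds in $V'$ over $a'$, and the image of $w$ extends the correspondence. The other direction is symmetric.

It follows that $T^+$ is complete and that these correspondences are elementary. When $b$ is empty, the second condition follows from the first by Lemma \ref{lem: sharp}. So the type of a tuple from $V$ is determined by its quantifier-free $\Lcal$-type, and the last assertion follows by compactness.
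\end{proof}

Let $T$ be the $\Lcal$-theory of the sort $V$. It is complete and eliminates quantifiers by Proposition \ref{prop: QE}, so it is $(k+3)$-ary. Together with Lemma \ref{lem: sharp}, this proves Theorem \ref{thm: main}(1) and (2).

\subsection{Forking}

Assume now that $T_0$ is simple, and work in a monster model $(V,M)$ of $T^+$. By Lemma \ref{lem: sharp}, every automorphism of $V$ induces an automorphism of $M$. Also, if $N\preceq V$ then $\pi N\preceq M$. This follows from the Tarski--Vaught test, applied to the formulas $\varphi^\sharp$.

\begin{prop}\label{prop: simple}
$T$ is simple, and its forking independence is given by \eqref{eq: forking}.
\end{prop}

\begin{proof}
Define $\ind$ by \eqref{eq: forking}. We verify the conditions of Fact \ref{fac: KP}. Invariance, symmetry, transitivity and finite character hold for each of the two clauses of \eqref{eq: forking} separately.

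\medskip
\noindent\emph{Local character.} Let $a$ be a finite tuple and $B$ a set. Choose $C_0\subseteq\pi B$ with $|C_0|\leq|T_0|$ and $\pi a\ind^0_{C_0}\pi B$. Let $C\subseteq B$ consist of one preimage of each element of $C_0$, together with the entries of $a$ that lie in $B$. Then $a\ind_C B$.

\medskip
\noindent\emph{Extension.} Let $C\subseteq B$ and let $a$ be a finite tuple. We need $a'\equiv_C a$ with $a'\ind_C B$. We may assume that the entries of $a$ are distinct and lie outside $C$. Choose a tuple $d$ in $M$ with the same $\Lcal_0$-type over $\pi C$ as $\pi a$ and with $d\ind^0_{\pi C}\pi B$.

Let $a'$ be a tuple of distinct abstract points outside $V$, and put $\pi a'=d$. Copying the labels of $Ca$ makes $Ca'$ a labelled set, which agrees with $B$ on $C$. By Lemma \ref{lem: amalgamation}, applied for every $s$, the labellings of $B$ and $Ca'$ extend to $Ba'$. By Lemma \ref{lem: realize}, we can embed $Ba'$ in $V$ over $B$, and we identify $a'$ with its image. Then $a'\equiv_C a$ by quantifier elimination, and $a'\ind_C B$ by construction.

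\medskip
\noindent\emph{The independence theorem.} Let $N\preceq V$ and $N\subseteq A\cap B$. Suppose that
\[
A\ind_N B,\qquad a_1\equiv_N a_2,\qquad a_1\ind_N A,\qquad a_2\ind_N B.
\]
Then $A\cap B=N$. As $a_1\equiv_N a_2$, we may discard repeated entries and entries in $N$ from both tuples simultaneously. Then $a_1$ is disjoint from $A$, and $a_2$ is disjoint from $B$.

Since $\pi N\preceq M$, the independence theorem in $T_0$ gives a tuple $d$ in $M$ such that
\[
d\equiv_{\pi A}\pi a_1,\qquad d\equiv_{\pi B}\pi a_2,\qquad d\ind^0_{\pi N}\pi(A\cup B),
\]
where the types are $\Lcal_0$-types. Let $a$ be a tuple of distinct abstract points outside $V$, with $\pi a=d$. Consider the following three labelled sets:
\begin{itemize}
\item $W_1=A\cup B$, with the labels it has in $V$;
\item $W_2=Aa$, with the labels copied from $Aa_1$;
\item $W_3=Ba$, with the labels copied from $Ba_2$.
\end{itemize}
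The last two satisfy (S) by the choice of $d$. The pairwise intersections of these sets are $A$, $B$ and $Na$. The labels agree on $A$ and on $B$ by construction, and on $Na$ because $a_1\equiv_N a_2$.

By Lemma \ref{lem: amalgamation}, the labels extend to $ABa$. By Lemma \ref{lem: realize}, this labelled set embeds in $V$ over $A\cup B$, and we identify $a$ with its image. Quantifier elimination gives $a\equiv_A a_1$ and $a\equiv_B a_2$. Finally, $a$ is disjoint from $A\cup B$ and $\pi a=d$, so $a\ind_N AB$.
\end{proof}

The first part of the next corollary completes the proof of Theorem \ref{thm: main}.

\begin{cor}\label{cor: transfer}
Assume that $T_0$ is simple.
\begin{enumerate}
\item $T$ is trivial if and only if $T_0$ is trivial.
\item For every finite tuple $a$ and small set $B$ in $V$, we have $\SU(\pi a/\pi B)\leq\SU(a/B)$, where the left side is computed in $T_0$.
\item If $T_0$ is strongly minimal, then $T$ is supersimple of $\SU$-rank $2$.
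\end{enumerate}
\end{cor}

\begin{proof}
(1) By \eqref{eq: forking}, tuples $a_i$ are independent over $D$ exactly when the sets $a_i\setminus D$ are pairwise disjoint and the tuples $\pi a_i$ are independent over $\pi D$. So if $T_0$ is trivial, then so is $T$. Conversely, the fibres of $\pi$ are infinite, so any family of tuples in $M$ lifts to a family of pairwise disjoint tuples in $V$. Hence a failure of triviality in $M$ lifts to one in $V$.

(2) We show by induction on $\alpha$ that $\SU(\pi a/\pi B)\geq\alpha$ implies $\SU(a/B)\geq\alpha$. Only the successor step needs an argument. If $\SU(\pi a/\pi B)\geq\alpha+1$, there is $D\supseteq\pi B$ such that $\pi a$ forks with $D$ over $\pi B$ and $\SU(\pi a/D)\geq\alpha$. Choose $B'\supseteq B$ with $\pi B'=D$. Then $a$ forks with $B'$ over $B$ by \eqref{eq: forking}, and $\SU(a/B')\geq\alpha$ by induction.

(3) Let $a$ be a single element and $B\subseteq B'$. By \eqref{eq: forking}, $a$ forks with $B'$ over $B$ exactly when $a\in B'\setminus B$ or $\pi a\in\acl(\pi B')\setminus\acl(\pi B)$. Each alternative occurs at most once along an increasing chain of sets, so $\SU(a/\emptyset)\leq2$. For the lower bound, take $a$ with $\pi a\notin\acl(\emptyset)$ and take $a'\neq a$ in the same fibre. Then both steps of the chain $\emptyset\subset\{a'\}\subset\{a',a\}$ fork.
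\end{proof}

Combining Theorem \ref{thm: main} with Lemma \ref{lem: converse} and Remark \ref{rem: basic}, we obtain a characterization.

\begin{cor}
A theory is interpretable in a theory of bounded arity if and only if it is locally $k$-ary for some $k$. A simple theory with this property is interpretable in a simple theory of bounded arity.
\end{cor}

\section{A non-trivial simple theory of bounded arity}\label{sec: example}

It remains to find a non-trivial simple theory which is locally $k$-ary. Let $M$ be a structure with one ternary relation $R$. For finite $A\subseteq M$, let $\delta(A)=|A|-r(A)$, where $r(A)$ is the number of $R$-triples with all entries in $A$. The set $A$ is \emph{self-sufficient} if $\delta(X)\geq\delta(A)$ for all finite $X$ with $A\subseteq X\subseteq M$.

\begin{fact}[Hrushovski \cite{Hru}]\label{fac: Hru}
There is a strongly minimal theory $T_H$ in the language $\{R\}$ whose pregeometry is not locally modular, such that in every $M\models T_H$:
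\begin{enumerate}
\item $\delta(A)\geq0$ for every finite $A\subseteq M$;
\item every isomorphism between finite self-sufficient subsets of $M$ is elementary.
\end{enumerate}
\end{fact}

We count ordered triples. If one prefers the version in which $R$ is symmetric and triples are counted as sets, the proof below applies after fixing an ordering of each triple and symmetrizing \eqref{eq: R}.

\begin{prop}\label{prop: Hru local}
$T_H$ is locally $2$-ary.
\end{prop}

\begin{proof}
Let $M\models T_H$. By Fact \ref{fac: Hru}(1), any $m$ distinct $R$-triples have at least $m$ entries between them. Hall's theorem holds for arbitrary families of finite sets. So we can assign to every $R$-triple one of its entries, called its \emph{owner}, in such a way that distinct triples have distinct owners.

Let $O$ be the set of owners. If $a$ owns $(a_1,a_2,a_3)$, put $f_i(a)=a_i$ for $i\in[3]$. If $a\notin O$, put $f_i(a)=a$. Then
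\begin{equation}\label{eq: R}
R(x_1,x_2,x_3)\iff\bigvee_{j\in[3]}\Big(O(x_j)\wedge\bigwedge_{i\in[3]}f_i(x_j)=x_i\Big).
\end{equation}
Put $\Lcal_1=\{O,f_1,f_2,f_3\}$, and replace $M$ by an $\omega$-saturated elementary extension in the language $\{R\}\cup\Lcal_1$. Then \eqref{eq: R} still holds. So every triple still has an owner among its entries, and an owner determines its triple.

\medskip
\noindent\textbf{Claim 1.} If $A\subseteq M$ is closed under the $f_i$ and $X\subseteq M$ is finite, then $\delta(X)\geq\delta(X\cap A)$.

\noindent\textbf{Proof of Claim 1.} A triple whose owner lies in $A$ is contained in $A$. So every triple which is contained in $X$ but not in $A$ has its owner in $X\setminus A$. Hence $r(X)-r(X\cap A)\leq|X\setminus A|$, which is the claim.\hfill$\blacksquare$

\medskip
\noindent\textbf{Claim 2.} Finite tuples with the same quantifier-free $\Lcal_1$-type have the same $\{R\}$-type.

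\noindent\textbf{Proof of Claim 2.} Let $a,a'$ be such tuples, and let $A,A'$ be the $\Lcal_1$-substructures they generate. There is an $\Lcal_1$-isomorphism $g:A\to A'$ with $g(a)=a'$. By \eqref{eq: R}, it preserves $R$ and its negation.

Since $\delta$ takes non-negative integer values, we can choose a finite set $B$ with $a\subseteq B\subseteq A$ for which $\delta(B)$ is least possible. For finite $X\supseteq B$, Claim 1 gives
\[
\delta(X)\geq\delta(X\cap A)\geq\delta(B).
\]
So $B$ is self-sufficient. The set $g(B)$ minimizes $\delta$ among the finite sets between $a'$ and $A'$, so it is self-sufficient for the same reason. By Fact \ref{fac: Hru}(2), the map $g|_B$ is elementary in the language $\{R\}$.\hfill$\blacksquare$

\medskip
By Claim 2, $\omega$-saturation and compactness, every $\{R\}$-formula $\varphi$ is equivalent in $M$ to a quantifier-free $\Lcal_1$-formula $\psi$. All symbols of $\Lcal_1$ are unary, so each atomic subformula of $\psi$ has at most two variables. Rename these variables to be among $x,y$. Colour a pair in $M^2$ by the truth values of the resulting finitely many formulas at that pair. This colouring decides $\varphi$.
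\end{proof}

\begin{theorem}\label{thm: example}
There is a countable $6$-ary supersimple theory $T$ of $\SU$-rank $2$ which is not trivial.
\end{theorem}

\begin{proof}
By Proposition \ref{prop: Hru local} and Remark \ref{rem: basic}, $T_H$ is locally $3$-ary. Apply Theorem \ref{thm: main} with $k=3$. We obtain a $6$-ary theory $T$. It is countable, since we use one scheme for each formula of $T_H$. By Corollary \ref{cor: transfer}(3), it is supersimple of $\SU$-rank $2$.

The pregeometry of $T_H$ is not locally modular, so it is not disintegrated. Hence it has a minimal dependent set $\{d_1,\dots,d_m\}$ with $m\geq3$. Over $d_4,\dots,d_m$, the elements $d_1,d_2,d_3$ are pairwise independent but not independent. So $T_H$ is not trivial, and neither is $T$, by Corollary \ref{cor: transfer}(1).
\end{proof}

We refer to \cite[Sections 2.4 and 4]{CW} for the notions in the next corollary.

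\begin{cor}\label{cor: distal}
There is a supersimple theory which is strongly $6$-distal and indiscernibly $5$-trivial, but is neither $n$-trivial nor totally $n$-trivial for any $n$.
\end{cor}

\begin{proof}
Take $T$ from Theorem \ref{thm: example}. Suppose that a sequence is indiscernible over any five of the tuples $b_0,\dots,b_5$. An atomic formula which mentions a term of the sequence mentions at most five of the $b_i$. So by quantifier elimination the sequence is indiscernible over all six. This is indiscernible $5$-triviality, and it implies strong $6$-distality. By Fact \ref{fac: known}(1), $T$ is not $n$-trivial for any $n$. Finally, total $n$-triviality implies $n$-triviality.
\end{proof}

Binary simple theories are trivial, by the independence theorem (see \cite[Corollary 1.7]{Tong}). Our proof needs three coordinates to make the carrier of a colouring new, and three more to detect a new tuple over an old carrier. It also needs infinite fibres. Without them, the relations $E_{s,q}$ could be evaluated at points algebraic over a given tuple, producing further definable relations.

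\begin{problem}
Is there a non-trivial simple theory of arity $3$, $4$ or $5$? Is there one of bounded arity and $\SU$-rank $1$?
\end{problem}

\section{Structures interpretable in finitely homogeneous structures}\label{sec: fin hom}

In this section structures are countable and have countable languages. We first show that interpretability in a finitely homogeneous structure can be tested by a single colouring, which need not be invariant under any automorphism.

\begin{theorem}\label{thm: char}
The following are equivalent for a countably infinite structure $M_0$.
\begin{enumerate}
\item $M_0$ is interpretable in a finitely homogeneous structure.
\item $\Th(M_0)$ is uniformly $k$-ary for some $k$.
\item There are a finitely homogeneous structure $V$ and a surjection $V\to M_0$ under which every $\emptyset$-definable relation of $M_0$ pulls back to a $\emptyset$-definable relation of $V$.
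\end{enumerate}
If these conditions hold and $M_0$ is simple, then $V$ in \textup{(3)} can be chosen simple.
\end{theorem}

\begin{proof}
The implication (3)$\Rightarrow$(1) is clear, and (1)$\Rightarrow$(2) is Lemma \ref{lem: converse}. Assume (2). By Remark \ref{rem: basic}, we may take $k\geq3$, and $T_0=\Th(M_0)$ is $\omega$-categorical. Let $(V,M)$ be a countable model of the theory $T^+$ of Section \ref{sec: covers}. Then $M\cong M_0$. By Theorem \ref{thm: main}, $V$ is finitely homogeneous, the map $\pi$ is as required, and $V$ is simple if $M_0$ is.
\end{proof}

\begin{theorem}\label{thm: simple reducts}
Let $M_0$ be an infinite structure interpretable in a finitely homogeneous structure, for example a reduct of one.
\begin{enumerate}
\item If $M_0$ is simple, then it is supersimple of finite $\SU$-rank and trivial.
\item If $M_0$ is stable, then it is $\omega$-stable.
\end{enumerate}
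\end{theorem}

\begin{proof}
(1) By Lemma \ref{lem: converse}, $T_0=\Th(M_0)$ is uniformly $k$-ary for some $k\geq3$. The theory $T$ given by Theorem \ref{thm: main} is simple and eliminates quantifiers in a finite relational language. By Fact \ref{fac: known}(2), it is supersimple of finite $\SU$-rank and trivial. Since $\pi$ is surjective, these properties pass to $T_0$ by Corollary \ref{cor: transfer}(1) and (2).

(2) By (1), $T_0$ is stable and supersimple, hence superstable. It is also $\omega$-categorical. By a theorem of Lachlan \cite{Lac}, every superstable $\omega$-categorical theory is $\omega$-stable.
\end{proof}

\begin{remark}
If $M_0$ is itself finitely homogeneous, then (2) follows at once by counting types for each of the finitely many atomic formulas. That argument is not available for a stable reduct of an unstable structure, since the reduct need not have bounded arity.
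\end{remark}

We finish with a closure property. A structure is a \emph{model-complete core} if every formula is equivalent in it to an existential positive one. Bodirsky, Bodor and Marimon \cite{BBM} show that interpretability in $(\mathbb N,=)$ and in $(\mathbb Q,<)$ can be lost on passing to a homomorphically equivalent model-complete core. For the class considered here this does not happen.

\begin{cor}
Suppose that $M_0$ is interpretable in a finitely homogeneous structure, and that $C$ is a model-complete core homomorphically equivalent to $M_0$. Then $C$ is interpretable in a finitely homogeneous structure.
\end{cor}

\begin{proof}
Finite structures are interpretable in a pure set, so assume that $C$ is infinite. Let $i:C\to M_0$ and $j:M_0\to C$ be homomorphisms. The endomorphism $j\circ i$ preserves all existential positive formulas, so it is elementary. In particular $i$ is injective, and $M_0$ is infinite. For existential positive $\varphi$ we have
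\[
C\models\varphi(a)\ \Rightarrow\ M_0\models\varphi(ia)\ \Rightarrow\ C\models\varphi(jia)\ \Rightarrow\ C\models\varphi(a).
\]
By Lemmas \ref{lem: converse} and \ref{lem: colourings exist}, for some $k$ there is a finite colouring $\chi$ of $M_0^k$ which decides all formulas. Then the colouring $a\mapsto\chi(ia)$ of $C^k$ decides all existential positive formulas in $C$, and hence all formulas. Now apply Theorem \ref{thm: char}.
\end{proof}

\begin{problem}
Is every countable structure with a uniformly $k$-ary theory a reduct of a finitely homogeneous structure, rather than a quotient of one?
\end{problem}

\end{document}
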